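\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,esint}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weakcs}{\overset{*}{\rightharpoonup}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Tan}{Tan}

\begin{document}

\title[Singular strains of bounded deformation functions]{Singular strains of bounded deformation functions: crossing slips, unrectifiable supports and exceptional scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Functions of bounded deformation, tangent measures, Riesz products, rectifiability}

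\begin{abstract}
De Philippis and Rindler conjectured that the strain of a function of bounded deformation has only one-directional blow-ups at almost every point of its singular part. We disprove this in every dimension $n\geq2$, by iterating an exchange between shear and small rotations similar to one that Babadjian and Henao found in thin bonding layers. For a single continuous displacement, all the blow-ups allowed by the compatibility conditions can occur at almost every singular point. The singular strain can also be supported in a purely unrectifiable set. Finally, we prove that the conjecture holds on average: among $N$ consecutive dyadic scales, the mean number of exceptional ones is $O(N/\log N)$, and this order is attained.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
When a ductile solid yields, the strain tends to concentrate in thin slip bands, which often come in two conjugate families. In small strain plasticity such displacements are described by the space $BD$ of functions of bounded deformation \cite{Temam}. Following \cite{Kohn,ACDM}, the strain of $u\in BD$ is a measure that splits as
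$$Eu=e(u)\LL^n+(u^+-u^-)\odot\nu_u\,\HH^{n-1}\res J_u+E^cu .$$
The first term is the diffuse strain. The second accounts for slip or opening across the rectifiable set $J_u$. The third, called the Cantor part, is singular with respect to the volume but charges no surface. The last two terms form the singular part $E^su$.

One usually pictures the Cantor part as a stack of infinitesimal jumps across nearly parallel surfaces. For gradients of $BV$ functions this picture is a theorem. The coarea formula provides the surfaces, and Alberti's rank-one theorem \cite{Alberti} implies that, at almost every singular point, each blow-up is \emph{one-directional}, that is, invariant under the translations of a hyperplane.

For strains, De Philippis and Rindler \cite{DPR16} proved that the polar of $E^su$ is almost everywhere a symmetric product $a\odot b$. This product does not tell which vector is the normal and which is the slip. Accordingly, the compatibility conditions only force a blow-up to have the form
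\begin{equation}\label{eq:form}
(a\odot b)(\sigma_a+\sigma_b),
\end{equation}
where $\sigma_a$ depends on $y\cdot a$ alone and $\sigma_b$ on $y\cdot b$ alone \cite{Rindler,DPR20}. By blowing up a second time, it was shown in \cite{DPR17} that \emph{at least one} blow-up is one-directional. Such selections of blow-ups are used in the study of Young measures and of integral functionals on $BD$ \cite{DPR17,CFVG}. In their survey \cite[Section 3]{DPR20}, De Philippis and Rindler conjectured that no selection is needed.

\begin{conjecture}[De Philippis--Rindler]\label{conj}
If $u\in BD_{\rm loc}(\R^n)$, then at $|E^su|$-a.e.\ point every tangent measure of $Eu$ is one-directional.
\end{conjecture}

To our knowledge the conjecture has remained open. We settle it, and test the picture behind it, by answering three questions.
\begin{enumerate}
\item \emph{Which blow-ups occur?} All of them. Theorem \ref{th:cross} gives a H\"older continuous displacement for which every measure of the form \eqref{eq:form}, with $\sigma_a,\sigma_b\geq0$ not both zero, is a tangent measure at $|E^su|$-a.e.\ point. In particular Conjecture \ref{conj} is false.
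\item \emph{Is the Cantor part a superposition of surfaces?} Not in general. In Theorem \ref{th:unrect}, for any prescribed polar $a\odot b$, it is supported in a closed set that meets every hypersurface in a null set. It is then singular with respect to the gradient of every $BV$ function. When $a$ and $b$ are parallel, the support even meets every rectifiable curve in a null set.
\item \emph{At how many scales can the conjecture fail?} Theorem \ref{th:freq} shows that a coefficient $\beta$, measuring the distance from $Eu$ to the one-directional measures, satisfies
$$\sum_{k=1}^N\int\beta(x,2^{-k})^2\dd|Eu|(x)\leq C\frac{N}{\log N}\,|Eu|(\R^n)$$
for every $u\in BD(\R^n)$, and that $N/\log N$ is the optimal order. The upper bound holds in the mean; we do not claim a pointwise version.
\end{enumerate}

Our construction has a counterpart in the theory of brittle thin films. Babadjian and Henao \cite{BH} observed that, when the fibres of a film rotate without shear in the bulk, the singular shearing strain on vertical cracks need not vanish. Their microstructure example \cite[Section 6.2]{BH} exploits this in a bonding layer: a horizontal shear is relieved by a periodic array of vertical cracks, between which the material performs small rotations. For them this was an obstacle to a lower bound. We use a similar mechanism as a way of turning a slip band into a family of conjugate slip bands, at an arbitrarily small cost in strain. Each new band is again a sheared layer, so the operation can be repeated forever. The resulting measures are Riesz products, the simplest being
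\begin{equation}\label{eq:simple}
\prod_{k\geq1}\Big(1+\tfrac14\cos2\pi\lambda_kx_1+\tfrac14\cos2\pi\lambda_kx_2\Big)\LL^n .
\end{equation}

Multiscale constructions have long been used to separate $BD$ from $BV$. Ornstein's non-inequality \cite{Ornstein} was reproved with laminates in \cite{CFM}, and inequalities of this type were studied with Riesz products in \cite{KW}. In \cite{CFI} one finds a function in $BD\setminus BV$ whose strain is purely of Cantor type. These works concern the size of the full gradient, rather than the geometry of the singular strain. Measures with very large sets of tangent measures, subject to no differential constraint, go back to O'Neil \cite{ONeil}. The set in Theorem \ref{th:unrect} is of Venetian blind type, and our estimate along curves is in the spirit of \cite{ACP}. The coefficient $\beta$ is modelled on Tolsa's $\alpha$-numbers \cite{Tolsa}. The control of the polar by the growth of the $L^1$ norm under refinement is an idea of Ayoush, Stolyarov and Wojciechowski \cite{ASW}.

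\bigskip

Section \ref{sec:2} fixes the notation and recalls the facts that we need. Section \ref{sec:3} describes the construction, first in one layer and then across infinitely many scales. Crossing slips are obtained in Section \ref{sec:4} (Theorem \ref{th:cross}), and strains with unrectifiable support in Section \ref{sec:5} (Theorem \ref{th:unrect}). Section \ref{sec:6} determines the frequency of the exceptional scales (Theorem \ref{th:freq}).

\section{Notation and preliminaries}\label{sec:2}

\noindent
Throughout, $n\geq2$, $(e_1,\dots,e_n)$ is the canonical basis of $\R^n$, and $B_r(x)$ is an open ball, with $B_r=B_r(0)$. Matrices carry the Frobenius product $A:B$ and the corresponding norm, and $a\odot b=\frac12(a\otimes b+b\otimes a)$. We write $\LL^n$ and $\HH^k$ for the Lebesgue and Hausdorff measures. We fix a radial mollifier $\eta\in C_c^\infty(B_1)$ and set $\eta_h=h^{-n}\eta(\cdot/h)$. Weak* convergence of Radon measures is tested against $C_c(\R^n)$.

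\subsection{Tangent measures}

A Radon measure is \emph{$\xi$-directional}, for $\xi\neq0$, if it is invariant under all translations orthogonal to $\xi$. It is \emph{one-directional} if this holds for some $\xi$.

Let $\mu_{x,r}(A):=\mu(x+rA)$. The set $\Tan(\mu,x)$ consists of the nonzero weak* limits of sequences $c_i\mu_{x,r_i}$ with $c_i>0$ and $r_i\to0$. For $\mu\geq0$, it is stable under dilations, multiplication by positive constants, and passage to nonzero weak* limits. We use two further facts.
\begin{enumerate}[(T1)]
\item (Preiss \cite{Preiss}; see \cite[Theorem 14.16]{Mattila}.) At $\mu$-a.e.\ $x$, if $\sigma\in\Tan(\mu,x)$ and $y$ belongs to the support of $\sigma$, then $\sigma_{y,1}\in\Tan(\mu,x)$.
\item (Besicovitch differentiation \cite[Theorem 2.22]{AFP}.) At almost every $x$ with respect to the absolutely continuous part of $\mu$, the set $\Tan(\mu,x)$ contains only multiples of $\LL^n$. If $\mu$ is singular and $f\in L^1_{\rm loc}$, then $\int_{B_r(x)}|f|=o(\mu(B_r(x)))$ as $r\to0$ for $\mu$-a.e.\ $x$.
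\end{enumerate}

\subsection{Functions of bounded deformation}

A field $u\in L^1(\R^n;\R^n)$ belongs to $BD(\R^n)$ if $Eu=\frac12(Du+Du^T)$ is a finite measure, and $BD_{\rm loc}$ is the local version. One always has $|Eu|\ll\HH^{n-1}$, and $E^su=E^cu$ when $u$ is continuous \cite{ACDM}.

Suppose that $Eu=M\mu+f\LL^n$, with $M$ a constant matrix and $\mu\geq0$ singular. By (T2), at $\mu$-a.e.\ $x$,
\begin{equation}\label{eq:transfer}
c_i\mu_{x,r_i}\weakcs\sigma\quad\Longrightarrow\quad c_i(Eu)_{x,r_i}\weakcs M\sigma\ \text{ and }\ c_i|Eu|_{x,r_i}\weakcs|M|\sigma .
\end{equation}

If $A$ is invertible, the change of variables $u\mapsto A^Tu(A\,\cdot)$ turns the polar $a\odot b$ into a positive multiple of $(A^Ta)\odot(A^Tb)$. It also turns $\xi$-directional measures into $A^T\xi$-directional ones. Up to this and a change of sign, every nonzero $a\odot b$ is $e_1\odot e_2$ or $e_n\otimes e_n$.

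Any strain $G=Eu$ satisfies the Saint-Venant relations
\begin{equation}\label{eq:SV}
\partial_j\partial_lG_{ik}+\partial_i\partial_kG_{jl}-\partial_i\partial_lG_{jk}-\partial_j\partial_kG_{il}=0,
\end{equation}
which are invariant under rotations.

\begin{lemma}\label{lem:SV}
Let $P={\rm diag}(\kappa_1,\dots,\kappa_n)$ with $1\geq|\kappa_1|\geq\dots\geq|\kappa_n|$. Let $\rho$ and $R$ be smooth in an open set. Assume that $P\rho+R$ satisfies \eqref{eq:SV} and that $|\nabla^2R|\leq\delta$. Then
\begin{align}
|\kappa_i\,\partial_j\partial_l\rho+P_{jl}\,\partial_i^2\rho|&\leq C\delta&&\text{for }j,l\neq i,\label{eq:SV1}\\
|\kappa_1\kappa_2|\,|\nabla\partial_j\rho|&\leq C\delta&&\text{for }j\geq3.\label{eq:SV2}
\end{align}
\end{lemma}

\begin{proof}
Taking $k=i$ in \eqref{eq:SV} gives \eqref{eq:SV1}. Let $j\geq3$. For $l\neq j$, we bound $\partial_j\partial_l\rho$ by choosing $i\in\{1,2\}\setminus\{l\}$ in \eqref{eq:SV1}. For $l=j$, we write
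\begin{multline*}
2\kappa_1\kappa_2\partial_j^2\rho=\kappa_2(\kappa_1\partial_j^2+\kappa_j\partial_1^2)\rho+\kappa_1(\kappa_2\partial_j^2+\kappa_j\partial_2^2)\rho-\kappa_j(\kappa_1\partial_2^2+\kappa_2\partial_1^2)\rho
\end{multline*}
and apply \eqref{eq:SV1} to each term.
\end{proof}

\subsection{General conventions}

The letters $C$ and $c$, and the constants implicit in $O(\cdot)$, depend only on $n$ unless otherwise stated. Repeated indices are not summed, and $0/0=0$. On $\R^n$, \emph{periodic} means $\Z^n$-periodic, with cell $Y=[0,1)^n$. We identify a density $\rho$ with the measure $\rho\LL^n$.

\section{Description of the construction}\label{sec:3}

\subsection{In a single layer}

Consider in the plane a horizontal shear band $u(x)=U(x_2)e_1$, whose strain is $\rho(x_2)\,e_1\odot e_2$ with $\rho=U'\geq0$. Let $h\geq0$ be $1$-periodic with mean one, and let $H$ be a primitive of $h-1$. Adding to $u$ the small field $\lambda^{-1}\rho(x_2)H(\lambda x_1)e_2$ changes the strain into
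$$\rho(x_2)h(\lambda x_1)\,e_1\odot e_2+\lambda^{-1}\rho'(x_2)H(\lambda x_1)\,e_2\otimes e_2 .$$
When $h$ is a sum of Dirac masses, this is the mechanism of \cite[Section 6.2]{BH}. The band is cut into blocks, which rotate rigidly wherever $\rho$ is constant. The shear is moved onto vertical lines and keeps its sign and its total amount, while the remaining strain is of order $1/\lambda$. We take $h$ smooth, so that the operation can be repeated.

\subsection{Across infinitely many scales}

Fix a symmetric matrix $M\neq0$. For $k\geq1$, let $\lambda_k$ be a positive integer and $M_k$ a symmetric matrix. Let $p_k\geq0$ and $w_k$ be a smooth periodic function and a smooth periodic vector field such that
\begin{equation}\label{eq:cell}
Ew_k=(p_k-1)M_k .
\end{equation}
Starting from $\rho_0=1$ and $u_0(x)=Mx$, define
$$\rho_k(x)=\rho_{k-1}(x)\,p_k(\lambda_kx),\qquad u_k(x)=u_{k-1}(x)+\lambda_k^{-1}\rho_{k-1}(x)\,w_k(\lambda_kx).$$
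Then
\begin{equation}\label{eq:exchange}
E(u_k-u_{k-1})=M_k(\rho_k-\rho_{k-1})+f_k,\qquad f_k:=\lambda_k^{-1}\,w_k(\lambda_k\,\cdot)\odot\nabla\rho_{k-1}.
\end{equation}

\begin{proposition}\label{prop:product}
Assume that $|M_k|\geq|M|$, that $\sum_k|M_k-M|<\infty$, and that
\begin{equation}\label{eq:lacunary}
\sum_k\frac{\|w_k\|_\infty\|\rho_{k-1}\|_\infty}{\lambda_k}<\infty,\qquad
\sum_k\frac{\|w_k\|_\infty\|\nabla\rho_{k-1}\|_{L^1(Y)}}{\lambda_k}\leq\frac{|M|}{2}.
\end{equation}
Then $u_k$ converges uniformly to a continuous $u\in BD_{\rm loc}(\R^n)$, and $\rho_k$ converges weakly* to a nonzero periodic measure $\mu\geq0$. Moreover,
$$Eu=M\mu+f\LL^n,\qquad f=\sum_k\big[f_k+(M_k-M)(\rho_k-\rho_{k-1})\big]\in L^1_{\rm loc}.$$
\end{proposition}

\begin{proof}
The first condition in \eqref{eq:lacunary} gives the uniform convergence. Since $u_k-u_{k-1}$ is periodic, integrating \eqref{eq:exchange} over $Y$ yields
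$$|M|\,\Big|\int_Y(\rho_k-\rho_{k-1})\Big|\leq\|f_k\|_{L^1(Y)}.$$
By the second condition, $\frac12\leq\int_Y\rho_k\leq\frac32$ for all $k$. Hence the series defining $f$ converges absolutely in $L^1(Y)$. By \eqref{eq:exchange}, its $k$-th partial sum equals $Eu_k-M\rho_k$. Thus $\rho_k$ converges in the sense of distributions. Being nonnegative and periodic, it converges weakly* to a measure $\mu$ with $\mu(Y)\geq\frac12$.
\end{proof}

Observe that $\rho_{k-1}$ does not depend on $\lambda_k$. Therefore \eqref{eq:lacunary} can always be achieved by choosing the $\lambda_k$ inductively large enough, and this only requires a bound on $\|w_k\|_\infty$.

\section{Crossing slips}\label{sec:4}

\noindent
Here the factors $p_k$ contain both conjugate families at once. Given linearly independent vectors $a$ and $b$, let $\TT_{a,b}$ be the set of all nonzero measures $\sigma_a+\sigma_b$, where $\sigma_a\geq0$ is $a$-directional and $\sigma_b\geq0$ is $b$-directional.

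\begin{theorem}\label{th:cross}
Let $a,b\in\R^n$ be linearly independent. There exist $u\in BD_{\rm loc}(\R^n)$, a nonzero singular measure $\mu\geq0$ and a matrix field $f$ such that
\begin{itemize}
\item $Eu=(a\odot b)\mu+f\LL^n$, where $u$ and $f$ are locally H\"older continuous with every exponent less than one;
\item $\Tan(\mu,x)=\TT_{a,b}$ for $\mu$-a.e.\ $x$.
\end{itemize}
In particular, at $|E^su|$-a.e.\ point, $Eu$ has tangent measures that are not one-directional.
\end{theorem}

We first show that each factor of the product is seen, at its own scale, from every point.

\begin{lemma}\label{lem:blowup}
In the setting of Proposition \ref{prop:product}, assume that $p_k>0$, that $\lambda_k$ divides $\lambda_{k+1}$, and that
\begin{equation}\label{eq:separation}
\lambda_k/\lambda_{k+1}\to0,\qquad\lambda_k^{-1}\|\nabla\log\rho_{k-1}\|_\infty\to0.
\end{equation}
Let $x\in\R^n$, and let $k_i\to\infty$ be such that $p_{k_i}=p$ for all $i$. Then, along a subsequence, there are $c_i>0$ and $z\in\R^n$ with
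$$c_i\,\mu_{x,1/\lambda_{k_i}}\weakcs p(z+\cdot)\LL^n .$$
If some nonconstant $p$ occurs infinitely often among the $p_k$, then $\mu$ is singular.
\end{lemma}

\begin{proof}
The measure $\mu/\rho_k$ is the weak* limit of $\prod_{k<j\leq l}p_j(\lambda_j\,\cdot)$ as $l\to\infty$. It is therefore nonzero and $\lambda_{k+1}^{-1}\Z^n$-periodic. Let $\pi_k$ be the multiple of $(\mu/\rho_k)_{x,1/\lambda_k}$ with mean density one. Its period $\lambda_k/\lambda_{k+1}$ tends to zero, so $\pi_k\weakcs\LL^n$. Now $\mu_{x,1/\lambda_k}$ is a positive multiple of
$$\frac{\rho_{k-1}(x+y/\lambda_k)}{\rho_{k-1}(x)}\;p_k(\lambda_kx+y)\;\pi_k(\mathrm dy).$$
By \eqref{eq:separation}, the quotient tends to $1$ locally uniformly. It remains to extract a subsequence along which $\lambda_{k_i}x\to z$ modulo $\Z^n$. The last assertion follows from (T2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cross}]
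We may assume that $a=e_1$ and $b=e_2$. Set $M_k=M=e_1\odot e_2$.

\medskip
{\bf Step 1. Construction.} Consider the smooth positive periodic functions of mean one that have the form $p(y)=F(y_1)+G(y_2)$. Each can be written as $1+\Phi'(y_1)+\Psi'(y_2)$ with $\Phi$ and $\Psi$ periodic. The field $w(y)=\Psi(y_2)e_1+\Phi(y_1)e_2$ then satisfies \eqref{eq:cell}. Let $\mathcal P$ be a countable, uniformly dense subset of these functions, and let $(p_k)$ list each element of $\mathcal P$ infinitely often.

Choose inductively $\lambda_k$ to be a multiple of $\lambda_{k-1}$, large enough for \eqref{eq:lacunary} and \eqref{eq:separation}. For fixed $\rho_{k-1}$ and $w_k$, the $C^{0,s}$ norms of $u_k-u_{k-1}$ and $f_k$ are at most a constant times $\lambda_k^{s-1}$. So we may also require them to be at most $2^{-k}$ for $s=k/(k+1)$. Proposition \ref{prop:product} provides $u$, $\mu$ and $f=\sum_kf_k$ with the stated regularity, and $\mu$ is singular by Lemma \ref{lem:blowup}.

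\medskip
{\bf Step 2. All admissible measures occur.} Let $x$ be a point where (T1) holds, and let $p\in\mathcal P$. By Lemma \ref{lem:blowup}, a translate of $p\LL^n$ belongs to $\Tan(\mu,x)$. It has full support, so $p\LL^n\in\Tan(\mu,x)$. Hence $c\,p(\cdot/T)\LL^n\in\Tan(\mu,x)$ for all $c,T>0$.

These measures are dense in $\TT_{e_1,e_2}$. Indeed, mollifying an element of $\TT_{e_1,e_2}$ and adding a small constant gives a density $F(y_1)+G(y_2)$ with $F,G$ smooth and positive. For large $T$, we can modify $F$ and $G$ outside $[-T/4,T/4]$ so that they become $T$-periodic and stay positive. Therefore $\TT_{e_1,e_2}\subset\Tan(\mu,x)$.

\medskip
{\bf Step 3. No other measure occurs.} This is the known rigidity \cite{Rindler,DPR20}, whose short proof we include. Let $x$ satisfy \eqref{eq:transfer}, and let $\sigma\in\Tan(\mu,x)$. Then $M\sigma$ is a limit of strains and satisfies \eqref{eq:SV}. Apply Lemma \ref{lem:SV} with $\delta=0$ to $\rho=\sigma*\eta_h$, in an eigenbasis of $M$. In the original coordinates it gives
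$$\partial_1\partial_2\rho=0,\qquad\nabla\partial_j\rho=0\quad\text{for }j\geq3.$$
Thus $\rho=F(y_1)+G(y_2)+A(y_3,\dots,y_n)$ with $A$ linear. Since $\rho\geq0$ on $\R^n$, we have $A=0$ and $\inf F+\inf G\geq0$. After moving a constant from one term to the other, $0\leq F,G\leq\rho$. Letting $h\to0$ along a subsequence, we obtain $\sigma\in\TT_{e_1,e_2}$.

The last assertion of the theorem follows from \eqref{eq:transfer}, taking for instance $\sigma=(2+\cos y_1+\cos y_2)\LL^n$.
\end{proof}

\section{Strains with unrectifiable support}\label{sec:5}

\noindent
We now let each factor contain a single family of thin bands, and change the direction from one scale to the next. For a slip $e_1\odot e_2$ we alternate the two conjugate directions. An opening $e_n\otimes e_n$ has no conjugate direction, but the identity
\begin{equation}\label{eq:tilt}
(e_n-\tau/m)\odot(e_n+\tau/m)=e_n\otimes e_n-m^{-2}\,\tau\otimes\tau
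\end{equation}
shows that tilting the bands by $1/m$ costs only $1/m^2$ in strain. The costs are summable, while the angles are not.

\begin{theorem}\label{th:unrect}
Let $a,b\in\R^n\setminus\{0\}$. There exist a continuous $u\in BD_{\rm loc}(\R^n)$, a closed set $K$ of Hausdorff dimension $n-1$, and a nonzero measure $\mu\geq0$ supported in $K$, such that $E^su=E^cu=(a\odot b)\mu$ and
\begin{enumerate}[i)]
\item $\HH^{n-1}(K\cap\Sigma)=0$ for every countably $\HH^{n-1}$-rectifiable set $\Sigma$;
\item $|Dv|(K)=0$ for every $v\in BV_{\rm loc}(\R^n)$;
\item if $a$ and $b$ are parallel, $\HH^1(K\cap\Gamma)=0$ for every countably $\HH^1$-rectifiable set $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1. Choice of the directions.} We group the indices into blocks $I_m=\{(m-1)d+1,\dots,md\}$, $m\geq1$. For each $k$ we choose $a_k\in\R^n$ and $b_k\in\Z^n$, and set $M_k=a_k\odot b_k$. There are two cases.
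\begin{itemize}
\item If $M=e_1\odot e_2$, then $d=2$ and $(a_k,b_k)$ runs through $(e_1,e_2)$ and $(e_2,e_1)$ in each block. We let $\pi$ be the orthogonal projection onto the span of $e_1$ and $e_2$.
\item If $M=e_n\otimes e_n$, then $d=n$. For $k\in I_m$ we take $b_k=me_n+\tau$ and $a_k=m^{-2}(me_n-\tau)$, where $\tau$ runs through $0,e_1,\dots,e_{n-1}$. We let $\pi$ be the identity.
\end{itemize}
In both cases $|a_k|\leq2$, $|M_k|\geq|M|$ and $\sum_k|M_k-M|<\infty$; in the second case this follows from \eqref{eq:tilt}. With $\nu_k=b_k/|b_k|$, we also have
\begin{equation}\label{eq:span}
|\pi V|\leq Cm\max_{k\in I_m}|V\cdot\nu_k|\qquad\text{for all }V\in\R^n.
\end{equation}

\medskip
{\bf Step 2. Construction.} Let $\psi_k:\R\to[0,1]$ be smooth and $1$-periodic, equal to $1$ on $[-2^{-k-2},2^{-k-2}]$, with mean $\bar\psi_k\leq2^{-k}$. Set $\chi_0=1$ and $\chi_k(x)=\chi_{k-1}(x)\psi_k(\lambda_kx\cdot b_k)$. We use factors of the form
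$$p_k(y)=h_k(y\cdot b_k),\qquad w_k(y)=H_k(y\cdot b_k)\,a_k,$$
where $h_k\geq0$ is smooth and $1$-periodic with mean one, and $H_k(s)=\int_0^s(h_k-1)$. Then \eqref{eq:cell} holds, and $\|w_k\|_\infty\leq2$ whatever the choice of $h_k$.

At stage $k$, we first choose $\lambda_k$ large enough for \eqref{eq:lacunary} and such that
\begin{equation}\label{eq:chi}
\lambda_k\geq2^k(1+\|\nabla\chi_{k-1}\|_\infty).
\end{equation}
We then choose $h_k$ supported in $\Z+[-\theta_k,\theta_k]$, where
$$\theta_k=\min\{2^{-k-2},(\lambda_k|b_k|)^{-k}\}.$$
Proposition \ref{prop:product} yields $u$ and $\mu$, and $\mu$ is supported in
$$K:=\{x:\ {\rm dist}(\lambda_kx\cdot b_k,\Z)\leq\theta_k\ \text{ for all }k\}.$$

The part of $K$ in a ball of radius one is covered by $C\lambda_k|b_k|$ slabs of thickness at most $2\theta_k$, hence by $C\lambda_k|b_k|\theta_k^{1-n}$ balls of radius $\theta_k$. For every $s>0$ we have $\lambda_k|b_k|\theta_k^s\to0$, so $\dim K\leq n-1$. In particular $\mu$ is singular and $E^su=M\mu$. Since $|Eu|\ll\HH^{n-1}$, the dimension is exactly $n-1$.

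\medskip
{\bf Step 3. Curves.} We claim that $\LL^1(\gamma^{-1}(K))=0$ for every $C^1$ curve $\gamma:[0,1]\to\R^n$ such that $\pi\gamma'$ never vanishes. In this step the constants may depend on $\gamma$. After subdividing and reparametrizing, we may assume that $\gamma'\cdot e\geq c>0$ for a unit vector $e$ in the range of $\pi$. Define
$$T_k=\int_0^1\chi_k(\gamma)\dd s,\qquad V_k=\int_0^1\chi_k(\gamma)\,\gamma'\dd s.$$
The functions $\chi_k$ decrease with $k$ and are equal to $1$ on $K$. Hence $T_k$ decreases, and
\begin{equation}\label{eq:TV}
c\,\LL^1(\gamma^{-1}(K))\leq|\pi V_k|,\qquad|V_k-V_l|\leq C(T_k-T_l)\quad\text{for }k\leq l.
\end{equation}
Write $\psi_k=\bar\psi_k+\Psi_k'$ with $|\Psi_k|\leq1$. Then
$$V_k\cdot\nu_k=\bar\psi_k\,V_{k-1}\cdot\nu_k+\frac1{\lambda_k|b_k|}\int_0^1\chi_{k-1}(\gamma)\,\frac{\mathrm d}{\mathrm ds}\big[\Psi_k(\lambda_k\gamma\cdot b_k)\big]\dd s .$$
Integrating by parts and using \eqref{eq:chi}, we get $|V_k\cdot\nu_k|\leq C2^{-k}$. Together with \eqref{eq:TV} and \eqref{eq:span}, applied to $V_{md}$, this gives
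$$\frac1m\,\LL^1(\gamma^{-1}(K))\leq C\big(2^{-m}+T_{(m-1)d}-T_{md}\big).$$
The right-hand side is summable in $m$, and the harmonic series diverges. This proves the claim.

\medskip
{\bf Step 4. Conclusion.} A countably rectifiable set is covered, up to a null set, by countably many $C^1$ submanifolds. When $\pi$ is the identity, the claim therefore gives iii). In both cases $\dim\ker\pi\leq n-2$. Thus a $C^1$ hypersurface has, near each of its points, a $C^1$ parametrization $\Phi$ with $\pi\partial_1\Phi\neq0$. The claim and Fubini's theorem give i). Finally, the coarea formula and the rectifiability of reduced boundaries \cite[Theorems 3.40 and 3.59]{AFP} yield
$$|Dv|(K)=\int_\R\HH^{n-1}(K\cap\partial^*\{v>s\})\dd s=0,$$
which is ii).
\end{proof}

\section{Frequency of the exceptional scales}\label{sec:6}

\noindent
In the preceding constructions, the scales at which the two families cross are far apart. We now show that this is unavoidable. For a scalar or matrix-valued Radon measure $\sigma$, let
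$$\|\sigma\|_{x,r}:=\sup\Big\{\Big|\int\varphi\dd\sigma\Big|:\ \varphi:\R^n\to\R\text{ is }\tfrac1r\text{-Lipschitz and }\varphi=0\text{ outside }B_r(x)\Big\}.$$
Define $\alpha_\sigma(x,r):=\inf_\nu\|\sigma-\nu\|_{x,r}$, where $\nu$ runs over the one-directional measures with values in the same space. This function is upper semicontinuous in $x$, and $\alpha_\sigma(x,r)\leq|\sigma|(B_r(x))$. For $u\in BD(\R^n)$, set
$$\beta(x,r):=\frac{\alpha_{Eu}(x,r)}{|Eu|(B_{10r}(x))}\in[0,1].$$

\begin{theorem}\label{th:freq}
The following assertions hold.
\begin{itemize}
\item For every $u\in BD(\R^n)$ and every $N\geq2$,
\begin{equation}\label{eq:upper}
\sum_{k=1}^N\int_{\R^n}\beta(x,2^{-k})^2\dd|Eu|(x)\leq C\frac N{\log N}\,|Eu|(\R^n).
\end{equation}
\item There is a continuous $u\in BD(\R^n)$ such that, for all $x$ in a set of positive $|E^su|$ measure,
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}\frac{\log N}N\sum_{k=1}^N\beta(x,2^{-k})^2>0.
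\end{equation}
\end{itemize}
\end{theorem}

By Fatou's lemma, the second assertion shows that the order in \eqref{eq:upper} is optimal. The upper bound rests on the following idea. As long as the polar is constant, a typical point sees a crossing at only a bounded number of scales. Over $L$ consecutive scales, a deviation of the polar is amplified by at most $2^{CL}$, and the total deviation over all scales is bounded. One can therefore afford $L\sim\log N$.

\subsection{Strains with almost constant polar}

We begin with a one-dimensional estimate. For $F\in L^1(\R)$ with $F\geq0$, let
$$\omega_F(s,r):=\frac1r\inf_{c\in\R}\|F-c\|_{s,r},\qquad\bar F(s,r):=\frac1r\int_{s-2r}^{s+2r}F .$$

\begin{lemma}\label{lem:1d}
If $I$ is an interval of length $2\ell$, then
$$\sum_{r\in2^{\Z},\ r\leq\ell}\ \fint_I\frac{\omega_F(s,r)^2}{\bar F(s,r)^{3/2}}\dd s\leq C\big(\|F\|_{L^1}/\ell\big)^{1/2}.$$
\end{lemma}

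\begin{proof}
Let $r_k=2^{-k}r_0$, $k\geq0$, be the radii in the sum. For $\theta\in[0,3r_0)$, let $\mathcal D_k$ be the partition of $\R$ into the intervals $\theta+3r_k[i,i+1)$, $i\in\Z$. A subscript $k$ on a function will denote its average over the intervals of $\mathcal D_k$. Let $I_0$ be the union of the intervals of $\mathcal D_0$ that meet $I$, and set $S_k=\int_{I_0}\sqrt{F_k}$. By concavity, $S_k$ is nonincreasing, and $0\leq S_k\leq(8\ell\|F\|_{L^1})^{1/2}$.

Fix $s\in I$ and $k$, and let $J\in\mathcal D_k$ contain $s$. For one third of the values of $\theta$, we have $(s-r_k,s+r_k)\subset J$. In that case $F_J:=\fint_JF\leq\bar F(s,r_k)$. Any admissible test function $\varphi$ satisfies $|\varphi_{k+j}-\varphi_{k+j-1}|\leq C2^{-j}$. Expanding $\varphi$ in these differences, we get
$$\omega_F(s,r_k)\leq C\sum_{j\geq1}2^{-j}\fint_J|F_{k+j}-F_J| .$$
By the Cauchy--Schwarz inequality,
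\begin{align*}
\Big(\fint_J|F_{k+j}-F_J|\Big)^2&\leq4F_J\fint_J\big(\sqrt{F_{k+j}}-\sqrt{F_J}\big)^2\\
&=8F_J^{3/2}\fint_J\big(\sqrt{F_k}-\sqrt{F_{k+j}}\big).
\end{align*}
Hence, for these values of $\theta$,
$$\frac{\omega_F(s,r_k)^2}{\bar F(s,r_k)^{3/2}}\leq C\sum_{j\geq1}2^{-j}\fint_J\big(\sqrt{F_k}-\sqrt{F_{k+j}}\big).$$
The right-hand side is nonnegative for all $\theta$ and $s$. Averaging in $\theta$ and integrating in $s$, we bound the integral over $I$ of the left-hand side by the $\theta$-average of $C\sum_j2^{-j}(S_k-S_{k+j})$. We conclude because $\sum_k(S_k-S_{k+j})\leq jS_0$.
\end{proof}

We will use twice the following elementary fact about nonnegative numbers:
\begin{equation}\label{eq:elem}
X\leq Z\ \text{ and }\ X\leq A+B\quad\Longrightarrow\quad X^2/Z\leq4A^2/Z+2B.
\end{equation}
To see it, distinguish the cases $X\leq2A$ and $X\leq2B$.

From now on $L\geq L_0$ is an integer, with $L_0$ large and depending only on $n$. We set
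$$t=2^{-L},\qquad\RR=\{2^{-k}:\ L\leq k<2L\}.$$

\begin{lemma}\label{lem:smooth}
Let $P$ be a symmetric matrix with $|P|=1$. Let $\rho\geq0$ and $R$ be smooth on $\R^n$ and such that $P\rho+R$ satisfies \eqref{eq:SV}. Assume that $\int_{B_3}\rho\leq m$ and that $|\nabla^2R|\leq\delta$ in $B_3$. Then
$$\sum_{r\in\RR}\int_{B_1}\Theta_\rho(z,r)\dd z\leq C(m+L^7\delta),\qquad\text{where }\ \Theta_\rho(z,r):=\frac{\alpha_\rho(z,r)^2}{r^n\int_{B_{3r}(z)}\rho}.$$
\end{lemma}

\begin{proof}
After a rotation, $P$ is diagonal as in Lemma \ref{lem:SV}, and $|\kappa_1|\geq n^{-1/2}$. Note that $\Theta_\rho\leq r^{-n}\alpha_\rho$.

\medskip
{\bf Step 1. The case $|\kappa_2|\leq L^{-4}$.} Fix $r\in\RR$ and let $\tilde\rho=\rho*\eta_{r/L}$, so that $\|\partial_1^2\tilde\rho\|_{L^1(B_{5/2})}\leq CL^2r^{-2}m$. For $j\geq2$, \eqref{eq:SV1} with $i=1$ gives
$$\|\partial_j^2\tilde\rho\|_{L^1(B_{5/2})}\leq C(L^{-2}r^{-2}m+\delta).$$
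Taylor's formula in the direction $e_j$, with step $Lr\leq\frac12$, then yields
$$r\|\partial_j\tilde\rho\|_{L^1(B_2)}\leq\frac{2m}L+Lr^2\|\partial_j^2\tilde\rho\|_{L^1(B_{5/2})}\leq C\Big(\frac mL+\delta\Big).$$
On the cylinder with axis parallel to $e_1$ circumscribed about $B_r(z)$, compare $\tilde\rho$ with its average over the cross-sections, which is $e_1$-directional. Poincar\'e's inequality gives
$$\alpha_\rho(z,r)\leq\frac1L\int_{B_{2r}(z)}\rho+Cr\sum_{j\geq2}\int_{B_{2r}(z)}|\partial_j\tilde\rho| .$$
Thus $\int_{B_1}\Theta_\rho(z,r)\dd z\leq C(m/L+\delta)$. Summing over the $L$ radii settles this case.

\medskip
In the remaining cases $\vartheta:=|\kappa_2/\kappa_1|^{1/2}$ lies in $[L^{-2},1]$. Lemma \ref{lem:SV} gives, in $B_3$,
\begin{equation}\label{eq:pde}
\partial_2^2\rho\pm\vartheta^2\partial_1^2\rho=O(\delta),\qquad\nabla\partial_j\rho=O(L^4\delta)\quad\text{for }j\geq3,
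\end{equation}
where $\pm$ is the sign of $\kappa_1\kappa_2$.

\medskip
{\bf Step 2. The elliptic case $\kappa_1\kappa_2>0$.} For $z\in B_2$, the function $y\mapsto\rho(z+(\vartheta y_1,y_2,\dots,y_n))$ has Laplacian $O(L^4\delta)$ in $B_1$. Its $L^1(B_1)$ norm is at most $L^2m$. The interior gradient estimate for Poisson's equation gives $|\nabla\rho|\leq CL^6(m+\delta)$ in $B_2$. Comparing $\rho$ with a constant, we get $\Theta_\rho(z,r)\leq CrL^6(m+\delta)$. This suffices, since $L^6\sum_{r\in\RR}r\leq2L^6t\leq C$.

\medskip
{\bf Step 3. The hyperbolic case $\kappa_1\kappa_2<0$.} We use the coordinates
$$s_\pm=y\cdot\xi_\pm,\quad\xi_\pm=\frac{e_1\pm\vartheta e_2}{\sqrt{1+\vartheta^2}},\qquad y''=(y_3,\dots,y_n).$$
By \eqref{eq:pde}, all second derivatives of $\rho$ in these coordinates, except $\partial^2_{s_+}\rho$ and $\partial^2_{s_-}\rho$, are $O(\delta')$ with $\delta':=L^6\delta$. Tile $\R^n$ by closed coordinate cubes $\Pi$ of side $2\ell$, where $\ell=c\vartheta$, and keep those that meet $B_1$. If $c$ is small, the concentric cubes $3\Pi$ lie in $B_2$. They have bounded overlap. If $L_0$ is large, then $3t\leq\ell$, so that $B_{3r}(z)\subset3\Pi$ for $z\in\Pi$ and $r\in\RR$.

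Fix $\Pi$. Integrating the bounds on the second derivatives gives
$$\rho=F(s_+)+G(s_-)+A(y'')+O(\delta')\quad\text{in }3\Pi,$$
with $F,G$ continuous and $A$ affine. Normalize $F$ and $G$ so that $\min F=\min G=0$. Since $\rho\geq0$ and $3\Pi$ is a product, we have $\min A\geq-C\delta'$. We may therefore assume that $A\geq0$ as well. Extend $F$ and $G$ by zero, and set $m_\Pi=\fint_{3\Pi}\rho+\delta'$. Then
\begin{equation}\label{eq:mPi}
\|F\|_{L^1}+\|G\|_{L^1}\leq C\ell\,m_\Pi,\qquad|\nabla A|\leq Cm_\Pi/\ell .
\end{equation}

Let $z\in\Pi$ and $r\in\RR$. We evaluate $\omega_F,\bar F$ at $(z\cdot\xi_+,r)$ and $\omega_G,\bar G$ at $(z\cdot\xi_-,r)$. Compare $\rho$ with the one-directional densities $G(s_-)+{\rm const}$ and $F(s_+)+{\rm const}$. The integral of an admissible test function over the hyperplanes orthogonal to $\xi_\pm$ is $Cr^{n-2}$-Lipschitz. It follows that
$$r^{-n}\alpha_\rho(z,r)\leq C\min\{\omega_F,\omega_G\}+C\big(m_\Pi r/\ell+\delta'\big).$$
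On the other hand, $Z:=r^{-n}\int_{B_{3r}(z)}\rho$ satisfies $\bar F+\bar G\leq C(Z+\delta')$. If $Z\leq\delta'$, then $\Theta_\rho\leq\delta'$. Otherwise we apply \eqref{eq:elem}. In both cases,
$$\Theta_\rho(z,r)\leq C\frac{\min\{\omega_F,\omega_G\}^2}{\bar F+\bar G}+C\big(m_\Pi r/\ell+\delta'\big).$$
Distinguishing whether $\bar F\leq\bar G$ or not, we see that
$$\frac{\min\{\omega_F,\omega_G\}^2}{\bar F+\bar G}\leq\frac{\omega_F^2}{\bar F^{3/2}}\,\bar G^{1/2}+\frac{\omega_G^2}{\bar G^{3/2}}\,\bar F^{1/2}.$$
Each term on the right is the product of a function of $s_+$ and a function of $s_-$. By \eqref{eq:mPi} and Jensen's inequality, the averages of $\bar F^{1/2}$ and $\bar G^{1/2}$ over $\Pi$ are at most $Cm_\Pi^{1/2}$, uniformly in $r$. Lemma \ref{lem:1d} now gives
$$\sum_{r\in\RR}\fint_\Pi\Theta_\rho(z,r)\dd z\leq C(m_\Pi+L\delta').$$
We conclude by multiplying by $\LL^n(\Pi)$ and summing over the cubes.
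\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of \eqref{eq:upper}]
Write $\alpha=\alpha_{Eu}$ and
$$\Theta(z,r):=\frac{\alpha(z,r)^2}{r^n|Eu|(B_{4r}(z))}.$$

{\bf Step 1. Reduction to Lebesgue measure.} If $|z-x|<r$, then $\alpha(x,r)\leq2\alpha(z,2r)$ and $B_{8r}(z)\subset B_{10r}(x)$. Averaging over $z\in B_r(x)$ and using Fubini's theorem, we get
\begin{equation}\label{eq:red}
\int\beta(x,r)^2\dd|Eu|(x)\leq C\int\Theta(z,2r)\dd z .
\end{equation}

\medskip
{\bf Step 2. One block of scales.} Let $\phi$ be a probability density supported in $\bar B_{t^2}$, let $g=Eu*\phi$, and let $P$ be a symmetric matrix with $|P|=1$. Set
$$m=|Eu|(B_5),\qquad D=\int_{B_4}(|g|-g:P).$$
We claim that
\begin{equation}\label{eq:block}
\sum_{r\in\RR}\int_{B_1}\Theta(z,r)\dd z\leq Cm+Ct^{-C}D .
\end{equation}
Since $\big|g-|g|P\big|^2=2|g|(|g|-g:P)$, the $L^1(B_4)$ norm of $g-|g|P$ is at most $\sqrt{2mD}$. Define
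$$\rho=|g|*\eta_{t^2},\qquad R=(g-|g|P)*\eta_{t^2}.$$
Then $P\rho+R=E(u*\phi*\eta_{t^2})$ and $\int_{B_3}\rho\leq m$. Moreover,
$$|R|+|\nabla^2R|\leq\delta:=Ct^{-2n-4}\sqrt{mD}\quad\text{in }B_3.$$

Let $z\in B_1$ and $r\in\RR$, so that $r\geq2t^2$. The two convolutions change a $\frac1r$-Lipschitz test function by at most $2t^2/r$. Hence
$$\alpha(z,r)\leq\alpha_\rho(z,r)+Cr^n\delta+\frac{2t^2}r|Eu|(B_{4r}(z)).$$
We also have $\int_{B_{3r}(z)}\rho\leq|Eu|(B_{4r}(z))$. By \eqref{eq:elem},
$$\Theta(z,r)\leq4\Theta_\rho(z,r)+C\delta+\frac{4t^2}{r}\,\frac{|Eu|(B_{4r}(z))}{r^n}.$$
Since $\sum_{r\in\RR}t^2/r\leq1$, Lemma \ref{lem:smooth} bounds the left-hand side of \eqref{eq:block} by $C(m+L^7\delta)$. Young's inequality then gives \eqref{eq:block}.

\medskip
{\bf Step 3. Summation over the blocks.} Let $J=\lfloor N/L\rfloor$ and $s_j=t^{j-1}$. The sets $s_j\RR$, $0\leq j\leq J$, cover the radii $2^{-k}$, $0\leq k<N$. Let $\zeta_j$ be the uniform probability density on $B_{8s_j}$, and define
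$$g_{J+3}=Eu*\zeta_{J+3},\qquad g_j=g_{j+1}*\zeta_j\quad\text{for }0\leq j\leq J+2.$$
Then $\|g_0\|_{L^1}\leq\dots\leq\|g_{J+3}\|_{L^1}\leq|Eu|(\R^n)$.

Fix $j\leq J$. As $t\leq1/16$, the function $g_{j+3}$ is the convolution of $Eu$ with a probability density supported in $\bar B_{t^2s_j}$. Furthermore, $g_j=g_{j+3}*\Gamma_j$, where $\Gamma_j=\zeta_j*\zeta_{j+1}*\zeta_{j+2}\geq cs_j^{-n}$ on $B_{4s_j}$. Given $x\in\R^n$, choose $P$ with $|P|=1$ and $g_j(x):P=|g_j(x)|$. The function $|g_{j+3}|-g_{j+3}:P$ is nonnegative, so
$$\int_{B_{4s_j}(x)}(|g_{j+3}|-g_{j+3}:P)\leq Cs_j^n\big(|g_{j+3}|*\Gamma_j-|g_j|\big)(x).$$
Apply \eqref{eq:block}, rescaled to the ball $B_{s_j}(x)$, with this choice of $P$. Dividing by $s_j^n$ and integrating in $x$, we obtain
$$\sum_{r\in s_j\RR}\int\Theta(z,r)\dd z\leq C|Eu|(\R^n)+Ct^{-C}\big(\|g_{j+3}\|_{L^1}-\|g_j\|_{L^1}\big).$$
The last terms telescope. In view of \eqref{eq:red}, there is $C_0=C_0(n)\geq1$ such that
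$$\sum_{k=1}^N\int\beta(x,2^{-k})^2\dd|Eu|\leq C\Big(\frac NL+2^{C_0L}\Big)|Eu|(\R^n).$$
For large $N$, the choice $L=\lfloor(\log_2N)/(2C_0)\rfloor$ gives \eqref{eq:upper}. For bounded $N$, it suffices to use $\beta\leq1$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of \eqref{eq:lower}]
{\bf Step 1. Construction.} We use the product \eqref{eq:simple}. Take $M_k=M=e_1\odot e_2$ and, for all $k$,
$$p_k=p:=1+\tfrac14\cos2\pi y_1+\tfrac14\cos2\pi y_2,\qquad w_k=\frac{e_1\sin2\pi y_2+e_2\sin2\pi y_1}{8\pi}.$$
Let $\lambda_0=1$, and let $\lambda_k/\lambda_{k-1}$ be the power of $2$ in $[8k^2,16k^2)$. Since $\lambda_k>\sum_{j<k}\lambda_j$, an inspection of the frequencies shows that $\int_Y\rho_k=1$. In addition,
$$\|w_k\|_\infty\leq\tfrac1{10},\qquad\|\rho_k\|_\infty\leq(3/2)^k,\qquad\|\nabla\log\rho_{k-1}\|_\infty\leq5\sum_{j<k}\lambda_j\leq10\lambda_{k-1}.$$
As $\sum_k(8k^2)^{-1}<|M|/2$, conditions \eqref{eq:lacunary} and \eqref{eq:separation} hold. We obtain a continuous $u$ with $Eu=M\mu+f\LL^n$, where $\mu$ is singular by Lemma \ref{lem:blowup}.

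\medskip
{\bf Step 2. Every scale $1/\lambda_k$ is eventually exceptional.} We claim that $\liminf_k\beta(x,1/\lambda_k)>0$ at every $x$ satisfying \eqref{eq:transfer}. Suppose that $\beta(x,1/\lambda_k)\to0$ along a subsequence. By Lemma \ref{lem:blowup} and \eqref{eq:transfer}, along a further subsequence,
$$c_k(Eu)_{x,1/\lambda_k}\weakcs Mp(z+\cdot)\LL^n,\qquad\sup_kc_k|Eu|_{x,1/\lambda_k}(B_{10})<\infty .$$
Hence there are one-directional measures $\nu_k$ with $\|c_k(Eu)_{x,1/\lambda_k}-\nu_k\|_{0,1}\to0$. Each $\nu_k$ is invariant in the direction of some unit vector $\tau_k$ in the span of $e_1$ and $e_2$, and we may assume that $\tau_k\to\tau$. Testing with $\partial_{\tau_k}\varphi$, for $\varphi\in C_c^\infty(B_1)$, we find that $\partial_\tau p(z+\cdot)=0$ in $B_1$. This is impossible, and the claim follows.

The $\lambda_k$ are powers of $2$, and $\log_2\lambda_k\leq k(4+2\log_2k)$. So for large $N$, at least $cN/\log N$ of them are at most $2^N$. This proves \eqref{eq:lower} at $\mu$-a.e.\ $x$. Finally, we multiply $u$ by a smooth compactly supported function equal to $1$ near $\bar Y$. The resulting field belongs to $BD(\R^n)$ and satisfies \eqref{eq:lower} at $\mu$-a.e.\ point of $Y$.
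\end{proof}

\begin{thebibliography}{99}

\bibitem{Alberti} G. Alberti, Rank one property for derivatives of functions with bounded variation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 123 (1993), 239--274.

\bibitem{ACP} G. Alberti, M. Cs\"ornyei, D. Preiss, Structure of null sets in the plane and applications, in \emph{European Congress of Mathematics}, EMS, Z\"urich, 2005, 3--22.

\bibitem{ACDM} L. Ambrosio, A. Coscia, G. Dal Maso, Fine properties of functions with bounded deformation, \emph{Arch. Rational Mech. Anal.} 139 (1997), 201--238.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{ASW} R. Ayoush, D. Stolyarov, M. Wojciechowski, Sobolev martingales, \emph{Rev. Mat. Iberoam.} 37 (2021), 1225--1246.

\bibitem{BH} J.-F. Babadjian, D. Henao, Reduced models for linearly elastic thin films allowing for fracture, debonding or delamination, \emph{Interfaces Free Bound.} 18 (2016), 545--578.

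\bibitem{CFVG} M. Caroccia, M. Focardi, N. Van Goethem, On the integral representation of variational functionals on $BD$, \emph{SIAM J. Math. Anal.} 52 (2020), 4022--4067.

\bibitem{CFM} S. Conti, D. Faraco, F. Maggi, A new approach to counterexamples to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions, \emph{Arch. Ration. Mech. Anal.} 175 (2005), 287--300.

\bibitem{CFI} S. Conti, M. Focardi, F. Iurlano, Which special functions of bounded deformation have bounded variation?, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 148 (2018), 33--50.

\bibitem{DPR16} G. De Philippis, F. Rindler, On the structure of $\mathcal A$-free measures and applications, \emph{Ann. of Math.} 184 (2016), 1017--1039.

\bibitem{DPR17} G. De Philippis, F. Rindler, Characterization of generalized Young measures generated by symmetric gradients, \emph{Arch. Ration. Mech. Anal.} 224 (2017), 1087--1125.

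\bibitem{DPR20} G. De Philippis, F. Rindler, Fine properties of functions of bounded deformation -- an approach via linear PDEs, \emph{Math. Eng.} 2 (2020), 386--422.

\bibitem{KW} K. Kazaniecki, M. Wojciechowski, Ornstein's non-inequalities: Riesz product approach, preprint, 2014.

\bibitem{Kohn} R. V. Kohn, \emph{New estimates for deformations in terms of their strains}, Ph.D. thesis, Princeton University, 1979.

\bibitem{Mattila} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{ONeil} T. O'Neil, A measure with a large set of tangent measures, \emph{Proc. Amer. Math. Soc.} 123 (1995), 2217--2220.

\bibitem{Ornstein} D. Ornstein, A non-inequality for differential operators in the $L_1$ norm, \emph{Arch. Rational Mech. Anal.} 11 (1962), 40--49.

\bibitem{Preiss} D. Preiss, Geometry of measures in $\R^n$: distribution, rectifiability, and densities, \emph{Ann. of Math.} 125 (1987), 537--643.

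\bibitem{Rindler} F. Rindler, Lower semicontinuity for integral functionals in the space of functions of bounded deformation via rigidity and Young measures, \emph{Arch. Ration. Mech. Anal.} 202 (2011), 63--113.

\bibitem{Temam} R. Temam, \emph{Mathematical problems in plasticity}, Gauthier-Villars, Paris, 1985.

\bibitem{Tolsa} X. Tolsa, Uniform rectifiability, Calder\'on--Zygmund operators with odd kernel, and quasiorthogonality, \emph{Proc. Lond. Math. Soc.} 98 (2009), 393--426.

\end{thebibliography}

\end{document}
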